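# A short proof that linear network codes over modules reduce to fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Zeger proved that a network with a linear solution over a finite module $G$ has a vector linear solution over a finite field whose alphabet size divides $|G|$. If the ring is commutative, the solution can be taken to be scalar. Their proof uses the structure theory of finite rings. We prove the full theorem in a few lines by restricting the code to a minimal submodule. Iterating the argument preserves the alphabet size exactly, which answers two of their open questions.

## 1. The theorem and its history

We use the model of [1]. A *network* is a finite directed acyclic multigraph in which sources generate messages and receivers demand some of them. Rings have an identity, and modules are unital left modules.

Let $G$ be a finite nonzero $R$-module. The ring $R$ may be infinite and need not act faithfully. In a *linear code over $G$*, the messages are elements of $G$, and every edge symbol and decoder output has the form

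$$r_1x_1+\cdots+r_mx_m. \tag{1}$$

Here $x_1,\dots,x_m$ are the inputs of the node, and the coefficients $r_i\in R$ are fixed. The code is a *solution* if, for every choice of messages, every receiver outputs its demands. There are two standard special cases:

- A *scalar* code over a finite ring $R$ has $G=R$.
- A *$k$-dimensional vector* code over a finite field $F$ has $G=F^k$ and $R=M_k(F)$.

All codes below are linear. The main theorem of [1] is the following. (Statement numbers refer to the arXiv version of August 2016.)

**Theorem 1** (Connelly–Zeger [1, Theorem 2.10]). *Suppose a network has a solution over an $R$-module $G$.*

*(a) There are a finite field $F$ and an integer $k\ge1$ such that the network has a $k$-dimensional vector solution over $F$ and $|F|^k$ divides $|G|$.*

*(b) If $R$ is commutative, there is a finite field $F$ such that the network has a scalar solution over $F$ and $|F|$ divides $|G|$.*

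### Previous work

The simplest earlier proof I know is the original one. It rests on nine auxiliary statements, in four steps:

1. Replace $R$ by a finite ring that acts faithfully (Lemma 2.6, Corollary 2.7).
2. Show that a solution over a faithful module transfers to other modules and along ring homomorphisms (Lemmas 1.2, 1.4).
3. Pass to a simple quotient ring and identify it as $M_k(F)$. This needs the Artin–Wedderburn theorem and the commutativity of finite division rings (Lemmas 2.1–2.3).
4. Obtain divisibility from the classification of simple $M_k(F)$-modules (Lemmas 2.8, 2.9).

In the arXiv version, step 4 treats $G$ as a module over the quotient ring. This needs a small repair, as the example $R=G=\mathbb Z/4\mathbb Z$ shows. The later extension to fractional codes [3] draws on the same lemmas.

For scalar codes over commutative rings, reduction to a residue field appears in [4] and [2]. Related ideas occur in homomorphic secret sharing. Frankel and Desmedt [5] restrict the secret space to a characteristic subgroup. Jafari and Khazaei [6] convert ideal homomorphic schemes to ideal multilinear ones, and Ghasemi et al. [7] reprove this using quotients. None of these results is used below.

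### What is new

**The proof of Theorem 1 (Section 2).** We shrink the alphabet instead of analysing the ring. A code that is correct for all messages is correct for messages in a submodule, so steps 1 and 2 disappear. Every additive map of $\mathbb F_p^k$ is a matrix, so steps 3 and 4 disappear. The proof uses Lagrange's theorem, the existence of a basis, and the fact that a commutative ring with exactly two ideals is a field.

**An exact-size version (Section 3).** A solution over any module of size $p^k$ gives a $k$-dimensional vector solution over $\mathbb F_p$. In [1] this is proved for scalar codes over rings that are commutative or have $k\le6$. The cases of general rings and general modules are left open there.

Section 4 gives short proofs of the remaining claims in the abstract of [1]. It is not needed for Sections 2 and 3.

## 2. Proof of Theorem 1

Let $H$ be a smallest nonzero submodule of $G$. By Lagrange's theorem, $|H|$ divides $|G|$. If all messages lie in $H$, then by (1) so do all edge symbols, and the receivers still decode correctly. So the same coefficients give a solution over $H$.

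Choose $h\in H$ of prime additive order $p$. By minimality, $H=Rh$.

**(a)** Since $p(rh)=r(ph)=0$ for all $r\in R$, the group $H$ is a vector space over $\mathbb F_p$, say of dimension $k$. Each coefficient acts on $H$ additively, hence $\mathbb F_p$-linearly, so in a basis it is a $k\times k$ matrix. The solution over $H$ is therefore a $k$-dimensional vector solution over $\mathbb F_p$, with $p^k=|H|$.

**(b)** Suppose $R$ is commutative. The map $r\mapsto rh$ identifies $H$ with the ring $F=R/I$, where $I=\{r:rh=0\}$. The ideals of $F$ are the submodules of $H$, so by minimality $F$ is a field. Each coefficient $r$ acts as multiplication by $r+I$. The solution over $H$ is therefore a scalar solution over $F$, with $|F|=|H|$. ∎

The headline statements of [1] follow at once.

**Corollary 2** (cf. [1, Corollaries 2.15 and 2.16]). *For any network:*

1. *Vector solvability over some finite field, scalar solvability over some finite ring, and solvability over some module are equivalent.*
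2. *Scalar solvability over some finite field, scalar solvability over some finite commutative ring, and solvability over some module with a commutative ring are equivalent.*
3. *Every solution over a module of the least possible size is, in a basis, a vector solution over a prime field.*

*Proof.* A $k$-dimensional vector solution over $F$, applied column by column to messages in $M_k(F)$, is a scalar solution over $M_k(F)$. A scalar solution is a solution over a module. Theorem 1(a) closes the cycle in statement 1.

In statement 2, each property is a special case of the next, and Theorem 1(b) closes the cycle.

In statement 3, minimality of $|G|$ forces $H=G$ in the proof above. ∎

## 3. Preserving the alphabet size

Write $v_p(m)$ for the exponent of the prime $p$ in $m$.

**Theorem 3.** *If a network has a solution over a module $G$, then for every prime $p$ dividing $|G|$ it has a vector solution over $\mathbb F_p$ of dimension $v_p(|G|)$.*

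*Proof.* For this proof, allow the zero module and dimension zero, where every network is trivially solvable. Fix any prime $p$ and induct on $|G|$. The case $G=0$ is trivial.

For $G\ne0$, take $H$ as in Section 2. We showed there that the solution over $H$ is a vector solution over a prime field. If that field is $\mathbb F_p$, the dimension is $v_p(|H|)$, and otherwise $v_p(|H|)=0$. In both cases there is a vector solution over $\mathbb F_p$ of dimension $v_p(|H|)$.

The original coefficients also give a solution over $G/H$. To see this, lift the messages to $G$, run the code, and reduce every symbol modulo $H$; reduction commutes with (1). By induction there is a vector solution over $\mathbb F_p$ of dimension $v_p(|G/H|)$.

Run the two vector solutions side by side, using block-diagonal matrices. The resulting dimension is $v_p(|H|)+v_p(|G/H|)=v_p(|G|)$. ∎

If $|G|=\prod_i p_i^{k_i}$, running these solutions side by side gives a solution over the $\prod_iM_{k_i}(\mathbb F_{p_i})$-module $\prod_i\mathbb F_{p_i}^{k_i}$, which has size exactly $|G|$.

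Taking $G=R$ recovers Theorems 4.4 and 4.15 of [1], without the enumeration of semisimple rings in its appendix. Theorem 3 also answers the two questions that close Section 4 of [1]. The restriction $k\le6$ can be removed, and every network with a linear solution over an alphabet of size $p^k$ has a $k$-dimensional vector solution over $\mathbb F_p$.

## 4. The separating examples

For $n\ge2$, the *Dim-$n$ network* of [1] is defined as follows.

- For $1\le i\le n$, source $a_i$ generates messages $x_{i,1},\dots,x_{i,n}$. It has $n-1$ parallel edges to a node $b_i$ and one edge to a common node $Z$.
- For each $(j_1,\dots,j_n)\in\{1,\dots,n\}^n$, there is a receiver demanding $x_{1,j_1},\dots,x_{n,j_n}$. It has $n-1$ edges from each $b_i$ and one edge from $Z$.

The next statement is Theorem 3.6 of [1], where it is proved by a long chain of entropy inequalities. Das and Rai [8] proved the same statement for a related network using polymatroids. Earlier, Rasala Lehman and Lehman [9] constructed networks that are solvable exactly when the alphabet size is a perfect $n$th power. We keep the routing scheme of [1] and replace the entropy argument by a dimension count.

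**Proposition 4.** *The Dim-$n$ network has a $k$-dimensional vector solution over a finite field $F$ if and only if $n$ divides $k$.*

*Proof.* Suppose $n\mid k$. Split each message into $n$ blocks of length $k/n$. For $1\le t<n$, the $t$th edge from $a_i$ to $b_i$ carries the $t$th blocks of the $n$ messages of $a_i$, and $b_i$ forwards them to every receiver. The edge from $a_i$ to $Z$ carries the last blocks. Node $Z$ sends each receiver the $n$ last blocks it needs.

Conversely, take a solution. Let $K_i\subseteq(F^k)^n$ be the space of message tuples at $a_i$ for which all edges to $b_i$ carry zero. Then
$$\dim K_i\ge nk-(n-1)k=k.$$
The space $K_i$ lies in the product of its projections to the $n$ messages. So one of these projections, say to $x_{i,j_i}$, has dimension at least $\lceil k/n\rceil$.

Let the messages range over $K_1\times\cdots\times K_n$. The demands of receiver $(j_1,\dots,j_n)$ then range over a space of dimension at least $n\lceil k/n\rceil$. This receiver gets zero from every $b_i$, so its output is a linear function of the single symbol in $F^k$ sent by $Z$. Hence $n\lceil k/n\rceil\le k$, which forces $n\mid k$. ∎

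The count does not use commutativity. It works over a division ring, where left multiplication by a matrix is a linear map of right vector spaces. This lets us avoid Wedderburn's theorem in the next proof as well.

**Corollary 5** ([1, Corollary 3.7, Theorems 3.10 and 4.1]).

*(a) The Dim-$n$ network has a scalar solution over $M_n(F)$ for every finite field $F$, but over no commutative ring.*

*(b) If a network has a scalar solution over $R$ but over no commutative ring, then $|R|\ge16$. This bound is attained.*

*(c) For $k\ge2$ and $p$ prime, the Dim-$k$ network has a $k$-dimensional vector solution over $\mathbb F_p$, but no scalar solution over a ring of size $p^k$.*

*Proof.* (a) Apply the $n$-dimensional solution column by column. A scalar solution over a commutative ring would give one over a field by Theorem 1(b), contradicting Proposition 4.

For (b) and (c), consider a scalar solution over a ring $R$, and take $H\subseteq G=R$ as in Section 2. If $H=R$, then $Ra=R$ for every $a\ne0$, so $R$ is a division ring.

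(b) Suppose $|R|<16$. If $H\ne R$, then one of the modules $H$ and $R/H$ has size $2$ or $3$. Both inherit a solution, so Theorem 1(a) gives a scalar solution over $\mathbb F_2$ or $\mathbb F_3$.

If $H=R$, then $R$ is a division ring of size $p^d$ with $d\le3$. If $d=1$, it is $\mathbb F_p$. Otherwise choose $a\in R\setminus\mathbb F_p$. The finite integral domain $\mathbb F_p[a]$ is a field, and $R$ is a vector space over it. Since $d$ is prime, $R=\mathbb F_p[a]$.

In every case there is a scalar solution over a commutative ring, which proves the bound. Part (a), with the ring $M_2(\mathbb F_2)$, shows that it is attained.

(c) Proposition 4 gives the vector solution. Suppose there is a scalar solution over $R$ with $|R|=p^k$. Then $|H|=p^d$ with $1\le d\le k$, and the solution over $H$ is a $d$-dimensional vector solution over $\mathbb F_p$. Proposition 4 gives $k\mid d$, so $H=R$ and $R$ is a division ring. The same dimension count over $R$ now gives $k\mid1$, a contradiction. ∎
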